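\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ht}{\mathcal{H}_{\mathbf t}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Mod}{\text{-Mod}}
\newcommand{\limH}{\varinjlim\nolimits_{\HH}}

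\title{Module and Grothendieck hearts: three short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, singles out an abelian subcategory of a triangulated category, its heart. The axioms say little about how well this category behaves, and two questions have guided its study.

\medskip
\noindent\textbf{Question 1:} For which t-structures is the heart a Grothendieck category?

\noindent\textbf{Question 2:} For which t-structures is it a module category?
\medskip

Early work, such as that of Colpi, Gregorio and Mantese \cite{CGM}, concerns the t-structure attached to a torsion pair by Happel, Reiten and Smal\o\ \cite{HRS}. Parra's thesis \cite{P} treats both that case and the compactly generated t-structures in $\D(R)$, for a commutative Noetherian ring $R$. The result which the thesis presents as ``the main theorem'' \cite[Theorem 5.4.9]{P} answers Question 2 in the second case. In outline it reads as follows.

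\begin{theorem*}[\ref{main}]
A compactly generated t-structure in $\D(R)$ whose aisle is not stable under $[-1]$ has a module category as heart if, and only if, it is pulled back from shifted canonical t-structures on finitely many direct factors of a quotient $R\Mod/\T_Z$, each of them a module category.
\end{theorem*}

Our first purpose is to give a short proof of it. The thesis singles out two more main results, both on Question 1. We reprove them too, without the additional hypotheses under which they appear there.

\begin{theorem*}[\ref{HRS}]
The heart associated to a torsion pair $(\T,\F)$ in a Grothendieck category is a Grothendieck category if, and only if, $\F$ is closed under direct limits.
\end{theorem*}

\begin{theorem*}[\ref{Groth}]
Every compactly generated t-structure in $\D(R)$ has a Grothendieck heart, on which the homology functors preserve direct limits.
\end{theorem*}

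These statements are known; our contribution lies in the proofs. The three proofs are independent of each other, and none invokes a result of \cite{P}. The criteria of \cite[Chapter 4]{P}, on Question 2 for torsion pairs, are not treated here. Section 1 fixes the terminology, and the remaining sections compare with earlier work as follows.

\medskip
\noindent\textbf{Section 2.1.} Theorem \ref{HRS} is proved in \cite[Theorems 3.2.4 and 3.2.9]{P} and \cite{PS1}, with the ``if'' part restricted to certain torsion pairs. Parra and Saor\'in removed the restriction in \cite{PS2}, by a transfinite lifting of direct systems to the category of complexes. The ``only if'' part has separate later proofs in \cite{PS4} and \cite{AP}. We read both directions off one exact sequence (Lemma \ref{seq}). Its surjectivity part is due to \cite{CGM}, and the five lemma argument in the proof of the theorem is that of \cite[Proposition 3.1.8]{P}.

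\medskip
\noindent\textbf{Section 2.2.} For left bounded filtrations, Theorem \ref{Groth} is \cite[Theorem 5.3.11]{P}, obtained by two successive inductions. More general theorems have since been proved with functor categories \cite{Bo,SS} and with derivators \cite{SSV}; see also \cite[Remark 1.3.5.23]{Lu}. We use only triangles and the bar resolution. This extends the argument with Milnor colimits given for countable systems in \cite[Theorem 3.1.12]{P}. The tower we build is the classical Postnikov system of a complex without negative extensions (cf.\ \cite[Lemma 1.5]{O}), and the generators are those of \cite[Proposition 5.1.12]{P}.

\medskip
\noindent\textbf{Section 3.} The main theorem was published in \cite{PS3}, and we know of no other treatment. The proof in \cite{P} localizes the heart, studies a progenerator through finite presentation and Gabriel topologies, and splits the quotient category by means of injective resolutions. We keep from it the ideas of looking at the top homology of a projective object and of passing to the quotient category; Lemma \ref{heart} is a form of \cite[Lemma 5.4.8]{P}. The rest is replaced by one application of Nakayama's lemma and an explicit choice of ideals.

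\section{Preliminaries}

\subsection{T-structures}

Let $(\U,\W)$, with $\W=\U^\perp[1]$, be a t-structure in a triangulated category $\D$, and let $\HH=\U\cap\W$ be its heart. We use the following facts from \cite{BBD}. The class $\U$ is closed under extensions, coproducts and $[1]$, and $\W$ is closed under extensions and $[-1]$. The short exact sequences of $\HH$ correspond, functorially, to the triangles with vertices in $\HH$. The inclusion $\HH\to\U$ has a left adjoint, which we denote by $\tilde H$.

When $\D$ has coproducts, the t-structure is \emph{compactly generated} if there is a set $\mathcal S\subseteq\U$ of compact objects such that $\U^\perp$ consists of the $Y$ with $\Hom(S[k],Y)=0$ for all $S\in\mathcal S$ and $k\geq0$. The \emph{Milnor colimit} $X$ of a sequence $X_0\to X_1\to\cdots$ is the cone of $1-\mathrm{shift}\colon\coprod X_n\to\coprod X_n$. For compact $C$ one has $\Hom(C,X)=\varinjlim\Hom(C,X_n)$ \cite[Lemma 2.8]{N}.

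\subsection{Supports and quotient categories}\label{quot}

Throughout, $R$ is a commutative Noetherian ring. An \emph{sp-subset} of $\Spec(R)$ is one stable under specialization, and an \emph{sp-filtration} is a decreasing family $(\phi(i))_{i\in\mathbb Z}$ of sp-subsets. By \cite[Theorem 3.11]{AJS}, the aisles of the compactly generated t-structures in $\D(R)$ are exactly the classes
\[
\U_\phi=\{X\in\D(R):\ \Supp H^i(X)\subseteq\phi(i)\text{ for all }i\}.
\]
As in \cite{T}, we encode $\phi$ by the order-preserving function $\ell(\p)=\sup\{i:\p\in\phi(i)\}$, with values in $\mathbb Z\cup\{\pm\infty\}$. Then
\begin{equation}\label{level}
X\in\U_\phi\iff H^i(X)_\p=0\text{ whenever }i>\ell(\p).
\end{equation}

For an sp-subset $Z$, let $\T_Z$ be the class of modules supported in $Z$, and put $\G_Z=R\Mod/\T_Z$. We recall the standard theory from \cite[Chapters IX and X]{S}. The quotient functor $q\colon R\Mod\to\G_Z$ is exact and has a fully faithful right adjoint $j$. The unit $M\to jqM$ has kernel and cokernel in $\T_Z$, and $jqM$ has no nonzero submodule in $\T_Z$. Hence
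\begin{equation}\label{stalks}
(jqM)_\p=M_\p\ \text{ for }\p\notin Z,\qquad\text{and}\qquad jqM\hookrightarrow\textstyle\prod_{\p\notin Z}M_\p .
\end{equation}
The ring of quotients $R_Z=\End(qR)\cong jqR$ is thus a subring of $\prod_{\p\notin Z}R_\p$, and so it is commutative. It acts naturally on the objects of $\G_Z$, and $\G_Z\cong R_Z\Mod/\mu_*^{-1}(\T_Z)$, where $\mu_*$ is the restriction of scalars to $R$. Orthogonal idempotents $e_0,\dots,e_t\in R_Z$ with sum $1$ therefore give decompositions
\begin{equation}\label{factors}
\G_Z=\prod_{k=0}^t\G_k,\qquad \D(\G_Z)=\prod_{k=0}^t\D(\G_k),\qquad
\G_k=\frac{R_Ze_k\Mod}{\mu_*^{-1}(\T_Z)\cap R_Ze_k\Mod}.
\end{equation}
Finally, $q\colon\D(R)\to\D(\G_Z)$ has a right adjoint $r=\mathbf Rj$, computed with homotopically injective resolutions \cite[Theorem 5.4]{AJSo}. It is fully faithful because $qj\cong1$.

\section{Direct limits in the heart}

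\subsection{The case of a torsion pair}

Let $\mathbf t=(\T,\F)$ be a torsion pair in a Grothendieck category $\G$, with torsion radical $t$. The associated heart $\HH=\Ht$ consists of the $M\in\D(\G)$ with $H^{-1}M\in\F$, $H^0M\in\T$ and no other homology. It is closed under coproducts in $\D(\G)$, because a coproduct in $\G$ embeds in the product. So $\HH$ is cocomplete, and $H^{-1},H^0\colon\HH\to\G$ preserve coproducts. Being right exact, $H^0$ preserves all colimits.

\begin{lemma}\label{seq}
For each direct system $(M_i)$ in $\HH$ there is an exact sequence
\[
0\to H^0K\to\varinjlim H^{-1}M_i\xrightarrow{\ c\ }H^{-1}(\limH M_i)\to0,
\]
where $c$ is the canonical morphism and $K\in\HH$. If $\HH$ is AB5, then $K=0$.
\end{lemma}

\begin{proof}
Put $P_j=\coprod_{i\leq j}M_i$. With the inclusions as transition maps, these objects form a direct system with limit $P=\coprod_iM_i$. The obvious retractions $P_j\to M_j$ give a direct system of split exact sequences $0\to M'_j\to P_j\to M_j\to0$. Since $\G$ is AB5, we get exact sequences
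\begin{equation}\label{split}
0\to\varinjlim H^kM'_j\to H^kP\to\varinjlim H^kM_j\to0\qquad(k=-1,0).
\end{equation}
Let $L'=\limH M'_j$ and $L=\limH M_j$, and let $K$ and $N$ be the kernel and the image of $L'\to P$. Then $K=0$ if $\HH$ is AB5. In any case we have exact sequences in $\HH$
\[
0\to K\to L'\to N\to0,\qquad 0\to N\to P\to L\to0 .
\]
By \eqref{split}, the composition $H^0L'\twoheadrightarrow H^0N\to H^0P$ is a monomorphism. Hence both arrows are monomorphisms, and the long exact sequences of homologies give
\[
H^{-1}L'\to H^{-1}N\to H^0K\to0,\qquad 0\to H^{-1}N\to H^{-1}P\to H^{-1}L\to0 .
\]
Comparing the second sequence with \eqref{split}, we see that $c$ is an epimorphism with kernel $H^{-1}N/\varinjlim H^{-1}M'_j$. We have just proved that $c$ is an epimorphism for every system, so this applies to $(M'_j)$. Thus $\varinjlim H^{-1}M'_j$ and $H^{-1}L'$ have the same image in $H^{-1}N$, and the first sequence gives $\Ker c\cong H^0K$.
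\end{proof}

\begin{theorem}\label{HRS}
For any torsion pair in $\G$, these conditions are equivalent:
\begin{enumerate}
\item[1)] $\Ht$ is a Grothendieck category;
\item[2)] $\Ht$ is AB5;
\item[3)] $\F$ is closed under direct limits in $\G$;
\item[4)] all the functors $H^m\colon\Ht\to\G$ preserve direct limits.
\end{enumerate}
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ holds by definition.

$2)\Rightarrow3)$ Apply the lemma to $M_i=F_i[1]$, with $F_i\in\F$. Since $K=0$, we obtain $\varinjlim F_i\cong H^{-1}(\limH M_i)\in\F$.

$3)\Rightarrow4)$ In the lemma, $H^0K\in\T$ embeds in an object of $\F$, so it is zero.

$4)\Rightarrow2)$ Take a direct system of exact sequences $0\to M'_i\to M_i\to M''_i\to0$ in $\HH$, with limits $L',L,L''$, and put $N=\Ker(L\to L'')$. The direct limit of their long exact sequences of homologies maps to the long exact sequence of $0\to N\to L\to L''\to0$. By 4) and the five lemma, $L'\to N$ is a quasi-isomorphism, hence an isomorphism.

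$2),3),4)\Rightarrow1)$ Fix a generator $G$ of $\G$. Represent $M\in\HH$ by a complex in degrees $-1,0$. This complex is the directed union of its subcomplexes $N_\alpha$ whose terms are quotients of finite powers of $G$. Put
\[
F_\alpha=H^0N_\alpha/t(H^0N_\alpha),\qquad N'_\alpha=\Ker(N_\alpha\to F_\alpha[0]),
\]
the kernel being taken in complexes. Then $N'_\alpha\in\HH$, because $H^{-1}N'_\alpha\subseteq H^{-1}M$ and $H^0N'_\alpha=t(H^0N_\alpha)$. The $N'_\alpha$ form a directed family, and $M/\bigcup N'_\alpha=(\varinjlim F_\alpha)[0]$. But $\varinjlim F_\alpha$ is a quotient of $H^0M\in\T$ and lies in $\F$ by 3), so it vanishes. By 4), $\limH N'_\alpha\to M$ is then an isomorphism. Hence $\HH$ is generated by those of its two-term complexes whose terms are subquotients of finite powers of $G$. Up to isomorphism, these form a set.
\end{proof}

\begin{remark}
The other conditions listed in \cite[Theorem 3.2.4]{P} are two ways of saying that 3) holds and $c$ is a monomorphism. By Lemma \ref{seq}, the second requirement follows from the first.
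\end{remark}

\subsection{The compactly generated case}

The \emph{bar complex} of a direct system $(M_i)$ has terms $B_n=\coprod_{i_0\leq\dots\leq i_n}M_{i_0}$, for $n\geq0$, and differentials $d_n=\sum_k(-1)^k\partial_k\colon B_n\to B_{n-1}$. Here $\partial_k$ omits $i_k$; it acts by the transition map if $k=0$ and by the identity otherwise. The cokernel of $d_1$ is the direct limit.

For a system of abelian groups, the bar complex is exact at $B_n$ for all $n\geq1$. Indeed, it is the direct limit over $j$ of the bar complexes of the systems $(M_i)_{i\leq j}$, and appending $j$ to a chain contracts such a complex onto $M_j$.

\begin{theorem}\label{AB5}
Let $\HH$ be the heart of a compactly generated t-structure $(\U,\W)$ in a triangulated category $\D$ with coproducts. Then $\HH$ is AB5, and $\Hom(C,?)\colon\HH\to\mathrm{Ab}$ preserves direct limits for each compact object $C$ of $\D$.
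\end{theorem}

\begin{proof}
With $\mathcal S$ as in Section 1.1, the class $\W$ is defined by the vanishing of $\Hom(S[k],?)$ for $S\in\mathcal S$ and $k\geq1$. So $\W$ and $\HH$ are closed under coproducts. Let $B_\bullet$ be the bar complex of a direct system $(M_i)$ in $\HH$. For compact $C$, the complex $\Hom(C,B_\bullet)$ is the bar complex of $(\Hom(C,M_i))$.

\emph{Step 1: a tower over $B_\bullet$.} Start with $Y_0=B_0$, $b_0=1$ and $a_1=d_1$. Suppose given a factorization $d_n=b_{n-1}a_n$ through an object $Y_{n-1}\in\W$, such that $\Hom(N,b_{n-1})$ is injective for all $N\in\HH$. Choose a triangle
\[
Y_n\xrightarrow{\ b_n\ }B_n\xrightarrow{\ a_n\ }Y_{n-1}\longrightarrow Y_n[1].
\]
Then $Y_n\in\W$, and $\Hom(N,b_n)$ is injective because $\Hom(N,Y_{n-1}[-1])=0$. From $b_{n-1}a_nd_{n+1}=0$ we get $a_nd_{n+1}=0$. So $d_{n+1}=b_na_{n+1}$ for some $a_{n+1}$, and the construction continues. Note also that $d_nb_n=0$.

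Putting $X_n=Y_n[n]$ and rotating, we obtain triangles
\begin{equation}\label{tower}
B_{n+1}[n]\longrightarrow X_n\xrightarrow{\ f_n\ }X_{n+1}\longrightarrow B_{n+1}[n+1].
\end{equation}
They show that all $X_n$ lie in $\U$. Hence so does their Milnor colimit $X$.

\emph{Step 2: for compact $C$, the map $B_0\to X$ induces $\varinjlim\Hom(C,M_i)\cong\Hom(C,X)$.} Fix $n\geq1$ and put $E=\Hom(C[-n],?)$. We claim that
\[
E(Y_n)=\Img E(a_{n+1})\oplus\Ker E(b_n).
\]
If $y\in E(Y_n)$, then $b_ny$ is a cycle of $E(B_\bullet)$. So $b_ny=d_{n+1}z$ for some $z$, and $y-a_{n+1}z\in\Ker E(b_n)$. If moreover $y=a_{n+1}z'$ and $b_ny=0$, then $z'$ is a cycle. So $z'=d_{n+2}w$ and $y=a_{n+1}d_{n+2}w=0$. This proves the claim.

By \eqref{tower}, the claim says that $\Hom(C,X_n)=\Ker(f_n)_*\oplus\Img(f_{n-1})_*$. Thus $(f_n)_*$ maps $\Img(f_{n-1})_*$ isomorphically onto $\Img(f_n)_*$, and therefore
\[
\Hom(C,X)=\varinjlim\Hom(C,X_n)\cong\Img(f_0)_*\cong\Coker\Hom(C,d_1)=\varinjlim\Hom(C,M_i).
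\]

\emph{Step 3: $X=\limH M_i$.} Step 2 with $C=S[k]$ gives $X\in\W$, so $X\in\HH$. Let $N\in\HH$. Since $\Hom(X_n[1],N)=0$, the triangle defining $X$ gives $\Hom(X,N)=\varprojlim\Hom(X_n,N)$. By \eqref{tower}, this inverse system is constant from $n=1$ on, with value $\Ker\Hom(d_1,N)$. So $B_0\to X$ is the cokernel of $d_1$ in $\HH$.

Steps 2 and 3 show that $\Hom(C,?)$ preserves direct limits. For $S\in\mathcal S$, the functor $\Hom(S,?)$ is also left exact on $\HH$. It therefore vanishes on the kernel $K$ of any direct limit of monomorphisms. Then $K\in\U\cap\U^\perp=0$, and $\HH$ is AB5.
\end{proof}

\begin{theorem}\label{Groth}
For any sp-filtration $\phi$ of $\Spec(R)$, the heart $\HH$ associated to $\U_\phi$ is a Grothendieck category, and the functors $H^m\colon\HH\to R\Mod$ preserve direct limits.
\end{theorem}

\begin{proof}
Since $H^m=\Hom(R[-m],?)$, Theorem \ref{AB5} leaves us only to find generators. Let $M\in\HH$ and let $z\in M^k$ be a cycle. Define a subcomplex $Y_z$ of $M$ as follows. It is zero above degree $k$, and $Y_z^k=Rz$. For $i\leq k$, choose a finitely generated $Y_z^{i-1}$ with $d(Y_z^{i-1})=Y_z^i\cap d(M^{i-1})$. Then the homology of $Y_z$ embeds in that of $M$, so $Y_z\in\U_\phi$.

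The morphism $\coprod_zY_z\to M$ is surjective on homology. Hence the homology of its fibre embeds in that of $\coprod_zY_z$, and its cone lies in $\U_\phi[1]$. It follows that a nonzero morphism $M\to N$ in $\HH$ is nonzero on some $Y_z$, and so on $\tilde H(Y_z)$. Thus $\HH$ is generated by the objects $\tilde H(Y)$, where $Y\in\U_\phi$ has finitely generated terms. Up to isomorphism, these form a set.
\end{proof}

\section{The module case}

In this section $\U=\U_\phi$ is the aisle of a compactly generated t-structure in $\D(R)$, with heart $\HH$, and $\ell$ is the function of \eqref{level}.

\subsection{Three lemmas}

The first lemma is the key point.

\begin{lemma}\label{key}
Suppose that $\HH$ has enough projectives. If $\p'\subseteq\p$ are prime ideals and $\ell(\p)\neq+\infty$, then $\ell(\p')=\ell(\p)$.
\end{lemma}

\begin{proof}
Since $\ell(\p')\leq\ell(\p)$, we may assume that $m=\ell(\p)$ is an integer, and we must show that $\p'\in\phi(m)$. Put $A=R_\p$, with residue field $k$. Let $\C$ be the class of $A$-modules whose support, as $R$-modules, lies in $\phi(m)$. It contains $k$ and is closed under submodules, quotients and extensions.

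For $X\in\U$ we have $X_\p\in\D^{\leq m}(A)$ by \eqref{level}. So, for every $A$-module $N$,
\[
\Hom_{\D(R)}(X,N[-m])\cong\Hom_A(H^m(X)_\p,N),\qquad\Hom_{\D(R)}(X[1],N[-m])=0 .
\]
The second formula shows that $N\mapsto N[-m]$ is an exact functor $\C\to\HH$. Choose an epimorphism $P\to k[-m]$ in $\HH$ with $P$ projective, and put $V=H^m(P)_\p\in\C$. The first formula gives a nonzero map $f\colon V\to k$ which lifts along every surjection $N\to k$ with $N\in\C$.

Take $v\in V$ with $f(v)\neq0$, and let $\mathbf a\subsetneq A$ be its annihilator. Then $A/\mathbf a\cong Av$ is in $\C$, hence so is $A/\mathbf a^2$. Lift $f$ to $g\colon V\to A/\mathbf a^2$. The element $g(v)$ is a unit of $A/\mathbf a^2$, and it is annihilated by $\mathbf a$. So $\mathbf a=\mathbf a^2$, and $\mathbf a=0$ by Nakayama's lemma. Thus $A\in\C$. Since $A_{\p'}\neq0$, we get $\p'\in\phi(m)$.
\end{proof}

\begin{lemma}\label{idem}
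Let $Z$ be an sp-subset whose complement is the disjoint union of sets $W_0,\dots,W_t$, each stable under generalization. Then $R_Z$ has orthogonal idempotents $e_0,\dots,e_t$, with sum $1$, such that for every $R$-module $M$
\[
e_k\cdot qM=0\iff M_\p=0\text{ for all }\p\in W_k .
\]
\end{lemma}

\begin{proof}
Choose $n\geq1$ such that the $n$-th power of the nilradical is zero, and put
\[
\mathbf a_k=\Big(\bigcap\{\p'\text{ minimal prime of }R:\ \p'\notin W_k\}\Big)^n .
\]
Let $\p\notin Z$. If $\p\in W_k$, then $\p$ contains none of these minimal primes, so $(\mathbf a_k)_\p=R_\p$. Otherwise all the minimal primes inside $\p$ occur in the intersection, so $(\mathbf a_k)_\p=0$.

Hence $\bigoplus_k\mathbf a_k\to R$ is an isomorphism at each $\p\notin Z$, that is, $qR=\bigoplus_kq\mathbf a_k$. Let $e_k\in\End(qR)=R_Z$ be the projections. For $\p\notin Z$, the image of $e_k$ in $R_\p$ is $1$ if $\p\in W_k$, and is $0$ otherwise. Now apply \eqref{stalks}.
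\end{proof}

\begin{lemma}\label{heart}
Let $Z$ be an sp-subset and let $\U'$ be the aisle of a t-structure in $\D(\G_Z)$, with heart $\HH'$. If $\U=q^{-1}(\U')$, then $\HH\cong\HH'$.
\end{lemma}

\begin{proof}
Since $qr\cong1$, we have $r(\U')\subseteq\U$. For $Y\in\HH'$ and $X\in\U$ we have $\Hom(X[1],rY)\cong\Hom(qX[1],Y)=0$. So $r$ restricts to a fully faithful functor $\HH'\to\HH$.

Let $M\in\HH$, and let $C$ be the cone of the unit $M\to rqM$. Then $qC=0$, so all shifts of $C$ lie in $\U[1]$. They admit no nonzero maps to $M$, nor, by adjunction, to $rqM$. Hence $\Hom(C,C)=0$ and $M\cong rqM$. Finally $qM\in\HH'$, because $qM\in\U'$ and $\Hom(Y[1],qM)\cong\Hom(rY[1],M)=0$ for all $Y\in\U'$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Assume that $\U\neq\U[-1]$. These conditions are equivalent:
\begin{enumerate}
\item[1)] $\HH$ is a module category;
\item[2)] there exist an sp-subset $Z$ (possibly empty), nonzero orthogonal idempotents $e_1,\dots,e_t$ of $R_Z$ and integers $m_1<\dots<m_t$ such that, with $e_0=1-e_1-\dots-e_t$ and the notation of \eqref{factors},
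\begin{enumerate}
\item[a)] a complex $X$ lies in $\U$ exactly when $qX\in\bigoplus_{k=1}^t\D^{\leq m_k}(\G_k)$;
\item[b)] $\G_1,\dots,\G_t$ are module categories.
\end{enumerate}
\end{enumerate}
When they hold, $\HH\cong\G_1\times\dots\times\G_t$.
\end{theorem}

(The bound in a) is misprinted as $m_t$ in \cite[Theorem 5.4.9]{P}; the Spanish introduction of the thesis has $m_k$.)

\begin{proof}
The class $\bigoplus_{k=1}^t\D^{\leq m_k}(\G_k)$, whose component in $\D(\G_0)$ is zero, is the aisle of a t-structure in $\D(\G_Z)$ with heart $\G_1\times\dots\times\G_t$. By Lemma \ref{heart}, condition a) alone therefore implies that
\[
\HH\cong\G_1\times\dots\times\G_t .
\]
A finite product of Grothendieck categories has a progenerator exactly when each factor has one. So, in the presence of a), conditions 1) and b) are equivalent. It remains to derive a) from 1).

Put $Z=\ell^{-1}(+\infty)=\bigcap_i\phi(i)$. By Lemma \ref{key}, the value of $\ell$ at a prime outside $Z$ is its value at any minimal prime below it. So $\ell$ takes only finitely many integer values, say $m_1<\dots<m_t$. We have $t\geq1$, for otherwise $\phi$ would be constant and $\U=\U[-1]$.

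Put $m_0=-\infty$ and $W_k=\ell^{-1}(m_k)$. These sets partition $\Spec(R)\setminus Z$, and they are stable under generalization by Lemma \ref{key}. Let $e_0,\dots,e_t$ be given by Lemma \ref{idem}. For $k\geq1$ we have $W_k\neq\emptyset$, so $e_k\neq0$. By \eqref{level} and the exactness of $q$,
\begin{align*}
X\in\U&\iff H^i(X)_\p=0\quad\text{for all $k$, all $\p\in W_k$ and all $i>m_k$}\\
&\iff e_k\cdot H^i(qX)=0\quad\text{for all $k$ and all $i>m_k$}.
\end{align*}
This is a).
\end{proof}

The published version \cite{PS3} also identifies the factors. That takes only a few more lines.

\begin{corollary}
Under the conditions of Theorem \ref{main}, $j$ induces equivalences $\G_k\cong R_Ze_k\Mod$ for $k=1,\dots,t$.
\end{corollary}

\begin{proof}
The object $Q=e_k\cdot qR$ generates $\G_k$, its endomorphism ring is $B=R_Ze_k$, and $j=\Hom(Q,?)\colon\G_k\to B\Mod$ is fully faithful. A progenerator $P$ of $\G_k$ is a direct summand of a finite power of $Q$, so $jP$ is a finitely generated projective $B$-module. It is faithful: an element of $B$ which acts as zero on $P$ does so on every object generated by $P$, in particular on $Q$.

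Over a commutative ring, a faithful finitely generated projective module is a generator. So $B$ is a direct summand of some $(jP)^n$, and $Q$ is a direct summand of $P^n$. Hence $Q$ is a progenerator of $\G_k$.
\end{proof}

\end{document}
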